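\documentclass[aps,pre,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\sg}{\mathsf g}
\newcommand{\cF}{\mathcal F}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Line shapes at space resonances in the spatiotemporal spectrum of gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wavenumber--frequency spectrum of a random sea shows several branches besides the dispersion relation. Shavit et al.\ recently attributed them to space resonances and approximated each by a delta function. We determine these branches rigorously for the full deep-water equations, with a one- or two-dimensional surface, for steepness $\eps$ and records of length almost $\eps^{-2}$. The spectrum splits exactly into harmonics, and we find the leading term of each. The $N$-th bound harmonic converges to an integrable density whose singularity at the space resonance has an explicit type and coefficient. Only the second harmonic is unbounded. The branch $\sigma=-\omega(k)$ is a true delta line, but it is produced by trivial quartets rather than by a space resonance. We compute its weight, which in one dimension is proportional to the squared momentum of the sea. The proof includes the construction of random solutions of large total energy on this time scale.
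\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A record of a wave field in space and time shows which frequencies $\sigma$ accompany a given wavenumber $k$. For linear deep-water waves, with gravity set to one, the only frequency is $\omega(k)=\omega_k=|k|^{1/2}$. Experiments and simulations show further branches \cite{Herbert,ZhangPan,Shavit}, and a theory of the spectrum should give their position, shape and strength.

Shavit, Pusateri, Zhang, Pan, Maestrini, Onorato and Shatah \cite{Shavit} explained the positions through \emph{space resonances}, that is, interactions of waves with equal group velocities. From a formal expansion they obtained a spectrum made of seven delta functions. These lie on the shifted dispersion curve, on $\sigma=\pm2\omega(k/2)$, $\pm3\omega(k/3)$ and $-\omega(k)$, and on a straight line through the origin. They note that the deltas at space resonances stand for peaked functions, and they give no error estimate.

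Parts of the picture are classical at the formal level. The second-order spectrum was derived in \cite{BarrickWeber,Masuda}, and its singular second-harmonic peak is well known in radar oceanography \cite{Ivonin}. Critical points of a resonance function were related to Van Hove singularities by Shi and Eyink \cite{ShiEyink}. The frequency shift goes back to \cite{LHP}. Negative frequencies were linked to anomalous correlations, in model systems, in \cite{Zaleski,Villois}.

On the rigorous side, a random sea on a large domain has large total energy, so small-data theorems such as \cite{Zheng} do not apply. For a one-dimensional surface, Deng, Ionescu and Pusateri \cite{DIP} constructed random solutions up to time $\eps^{-8/3+}$. For a two-dimensional surface they remark, without proof, that their approach would reach times of about $\eps^{-2}$. We know of no earlier theorem on the spatiotemporal spectrum in either dimension.

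Here we prove one in both dimensions $d=1,2$. The spectrum is an exact sum of nonnegative harmonics, labelled by $N\in\Z$. Replacing each by its leading term gives
\begin{equation}\label{intro}
\begin{split}
S(k,\sigma)\approx{}&\eps^2n(k)\,\delta\big(\sigma-\omega_k-\eps^2\Omega(k)\big)+\eps^4S_0(k,\sigma)+\sum_{|N|\ge2}\eps^{2|N|}S_N(k,\sigma)\\
&+\eps^6\Big[\mu(-k)^2n(-k)\,\delta(\sigma+\omega_k)+S_{-1}(k,\sigma)\Big],
\end{split}
\end{equation}
where $n$ is the spectrum of the free waves and every $S_N$ is an integrable function of $\sigma$. Theorem~\ref{main} is the precise statement. It goes beyond the formula of \cite{Shavit} in three ways.
\begin{itemize}
\item[-] It concerns solutions of the full equations, observed for a time $T$ up to almost $\eps^{-2}$. This is the time at which the nonlinear frequency shift reaches the resolution $1/T$.
\item[-] It covers every harmonic and gives its shape at $\sigma_N=N\omega(k/N)$. No space resonance of the bound harmonics carries a delta. The second harmonic has a peak of height $\eps^4T^{1/2}$ for $d=1$ and $\eps^4\log T$ for $d=2$, whereas a delta would give $\eps^4T$. For waves travelling into a half-space, the third harmonic has only a step ($d=1$) or a corner ($d=2$). The ratio of the negative to the positive $N$-th singularity is $(\sqrt N-1)^2/(\sqrt N+1)^2$, whatever the shape of $n$.
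\item[-] It gives the weight of the line $\sigma=-\omega_k$. In \cite{Shavit} this weight involves only the mode $-k$. The true weight involves the whole sea, and for $d=1$ it vanishes when the total momentum does.
\end{itemize}

To see why the two kinds of branch differ, consider $N$ waves with $k_1+\dots+k_N=k$. They force the mode $k$ at the frequency $\sum\omega(k_j)$. Different sets of waves are uncorrelated, so the spectrum is the distribution of this frequency over all sets. A critical point makes the distribution singular, but it cannot create an atom. In contrast, the combination $-\omega_k+\omega_p-\omega_p$ has the same value for every $p$. These terms add coherently and produce a line.

\medskip
{\bf Organization of the paper.} Section~\ref{sec:setup} defines the data and the spectrum. Section~\ref{sec:res} analyzes the perturbative expansion and computes the quantities in \eqref{intro}. Section~\ref{sec:ww} shows that the expansion approximates a true solution and proves the main theorem.

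\section{The spatiotemporal spectrum of a finite record}\label{sec:setup}

\subsection{The equations and their expansion}

On the torus $(\R/2\pi L\Z)^d$, the elevation $\eta$ and the surface potential $\psi$ of an infinitely deep fluid satisfy
\begin{equation}\label{ww}
\eta_t=G(\eta)\psi,\qquad
\psi_t=-\eta-\tfrac12|\nabla\psi|^2+\frac{(G(\eta)\psi+\nabla\eta\cdot\nabla\psi)^2}{2(1+|\nabla\eta|^2)}.
\end{equation}
We take $\eta$ of mean zero and $\psi$ modulo constants. With $D=-i\nabla$, the Dirichlet--Neumann operator is $G=|D|+G_1+G_2+\cdots$, where \cite{CraigSulem}
\begin{equation}\label{G12}
G_1=D\cdot\eta D-|D|\eta|D|,\qquad
G_2=-\tfrac12\big(|D|^2\eta^2|D|+|D|\eta^2|D|^2-2|D|\eta|D|\eta|D|\big).
\end{equation}
We use the variables
\[
u=u^+=\eta+i|D|^{1/2}\psi=L^{-d/2}\sum_{k\in\Z^d/L}\hat u(k,t)e^{ik\cdot x},\qquad u^-=\bar u .
\]
Up to the sign convention for $\psi$, the normal variable of \cite{Shavit} is $\hat u/\sqrt{2\omega_k}$.

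For $\iota=\pm$, the system \eqref{ww} expresses $(\partial_t+i\iota|D|^{1/2})u^\iota$ as a series of multilinear terms in $u^\pm$. Their symbols are continuous, because each $\psi$ is differentiated, and they vanish at zero output wavenumber. The symbol $\sg(q,q')=q\cdot q'-|q||q'|$ of $G_1$ is $2|q'|$-Lipschitz in $q$ and vanishes at $q=0$ and $q=q'$, so
\begin{equation}\label{null}
|\sg(q,q')|\le2|q'|\min(|q|,|q-q'|).
\end{equation}
For $q=q_1+q_2$, the quadratic symbols are combinations of $\sg(q,q_2)/\omega_{q_2}$ and $\omega_q(q_1\cdot q_2+|q_1||q_2|)/(\omega_{q_1}\omega_{q_2})$. On bounded sets they are therefore $O(\min(\omega_q,\omega_{q_1},\omega_{q_2}))$. Since $\sqrt a+\sqrt b-\sqrt{a+b}\ge(2-\sqrt2)\sqrt b$ for $a\ge b$, we also have
\begin{equation}\label{conc}
\sum_{j=1}^r\omega(q_j)-\omega\Big(\sum_{j=1}^rq_j\Big)\ge\tfrac12\,\omega(q_2)\qquad\text{if }|q_1|\ge|q_2|\ge\dots\ge|q_r|,\quad r\ge2 .
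\end{equation}
Hence each quadratic symbol, divided by its three-wave divisor, is bounded on bounded sets.

\subsection{Random data}

Fix a spectrum $0\le n\in C_c^\infty(\R^d\setminus\{0\})$. A \emph{wave} is a pair $(q,\iota)$ with $\iota q\in\operatorname{supp}n$, and its frequency is $\nu=\iota\omega(q)$. Its amplitude is
\[
b_q^+=\tfrac12L^{-d/2}\sqrt{n(q)}\,g_q,\qquad b_q^-=\overline{b^+_{-q}},
\]
where the $g_q$ are independent standard complex Gaussians.

Take waves $(q_j,\iota_j)$, $1\le j\le m$. For $I\subset\{1,\dots,m\}$ put $q_I=\sum_Iq_j$ and $\nu_I=\sum_I\nu_j$, and call $\sum_I\iota_j$ the \emph{charge} of $I$. Let $K_I^\iota(t)$ be the coefficient of $e^{iq_I\cdot x}\prod_I\eps b_{q_j}^{\iota_j}$ in $u^\iota$. Thus $K_{\{j\}}^{\iota_j}=2e^{-i\nu_jt}$, $K_{\{j\}}^{-\iota_j}=0$, and
\begin{equation}\label{ode}
\big(\partial_t+i\iota\omega(q_I)\big)K_I^\iota=\sum c\;K_{I_1}^{\iota_1'}\cdots K_{I_r}^{\iota_r'} .
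\end{equation}
The sum runs over signs and over partitions of $I$ into $r\ge2$ blocks, and $c$ stands for the symbols above.

Call $I$ \emph{pure} if all its signs agree, and \emph{mixed} otherwise. For pure sets, \eqref{conc} lets us solve \eqref{ode} recursively in the form $B_I^\iota e^{-i\nu_It}$. These are the bound harmonics. We fix an integer $N_0\ge1$ and prescribe
\[
K_I^\iota(0)=B_I^\iota\ \text{ if $I$ is pure and $|I|\le N_0$},\qquad K_I^\iota(0)=0\ \text{ otherwise.}
\]
The terms of the expansion and the initial data are then
\begin{equation}\label{data}
u_m=\frac1{m!}\sum_{\rm waves}K^+_{\{1,\dots,m\}}(t)\prod_{j=1}^mb_{q_j}^{\iota_j}e^{iq_j\cdot x},\qquad
u(0)=\sum_{m\le N_0}\eps^mu_m(0).
\end{equation}
The case $N_0=1$ is that of Gaussian data, as in \cite{Shavit,DIP}. A larger $N_0$ puts the bound harmonics into the data. This matters only for $|N|\ge3$, where start-up transients would otherwise be as large as the harmonic itself.

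\subsection{The windowed spectrum and its harmonics}

Fix $k\ne0$ and $0<\theta\le1/2$. We let $\eps\to0$ with
\begin{equation}\label{regime}
\eps^{-\theta}\le T\le\eps^{-2+\theta},\qquad \eps^{-\theta}T\le L\le\eps^{-1/\theta},\qquad k\in\Z^d/L .
\end{equation}
Implicit constants do not depend on $\eps,T,L$, and $\langle x\rangle=1+|x|$.

For a real window $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$, set
\[
\cF_\chi f(\sigma)=\frac1{\sqrt{2\pi T}}\int\chi(t/T)e^{i\sigma t}f(t)\,dt,\qquad
S_T(k,\sigma)=\E\big[\mathbf 1_{\mathcal E}|\cF_\chi\hat u(k,\sigma)|^2\big].
\]
Here $\mathcal E$ is the event of Proposition~\ref{approx}, on which the solution exists. A pure tone gives $|\cF_\chi e^{-iEt}|^2=F_T(\sigma-E)$, where
\[
F_T(s)=TF(Ts),\qquad F(s)=\frac1{2\pi}\Big|\int\chi(t)e^{ist}dt\Big|^2,\qquad\int F=1 .
\]
So $F_T$ is the trace that a delta line leaves in a finite record.

Following the phase-separation technique used in wave tanks \cite{Fitzgerald}, let $u^{(N)}$ be the coefficient of $e^{iN\alpha}$ in the solution with amplitudes $e^{i\alpha}g_q$. Let $S_T^{(N)}$ be its spectrum. The Gaussian law and $\mathcal E$ are invariant under this rotation, so Parseval's identity gives
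\begin{equation}\label{split}
S_T=\sum_{N\in\Z}S_T^{(N)} .
\end{equation}
In the expansion, $u^{(N)}$ collects the terms of charge $N$. The lowest such order is
\[
m_0=2,\qquad m_{-1}=3,\qquad m_N=|N|\ \text{ otherwise.}
\]

\section{Space resonances in the perturbative expansion}\label{sec:res}

\subsection*{Time resonances and secular growth}

Time resonances make the kernels grow. To isolate the $N$-th harmonic, we need every correction to it to be smaller by a factor $\eps^2T$.

\begin{lemma}\label{growth}
Let $I$ consist of $m$ waves and have charge $N$. For $0\le t\le T$,
\begin{equation}\label{g1}
|K_I^\iota|\lesssim T^{\lfloor(m-1)/2\rfloor},\qquad
|(\partial_t+i\iota\omega(q_I))K_I^\iota|\lesssim T^{\lfloor(m-2)/2\rfloor}.
\end{equation}
If $|N|\le N_0+1$ and $m\ge m_N$, then
\begin{equation}\label{g2}
|K_I^+|\lesssim T^{(m-m_N)/2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Normal form.} There are at most $2^m$ numbers $\omega(q_J)$ with $J\subset I$. By the pigeonhole principle there is $\lambda$, with $1\lesssim\lambda\le\min_{\operatorname{supp}n}\omega$, such that each $J$ is either \emph{short}, $\omega(q_J)\ge\lambda$, or \emph{long}, $\omega(q_J)\le\lambda/(8m+8)$. Single waves are short.

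We apply Poincar\'e's normal form \cite{Shatah} to the finite system \eqref{ode}. Degree by degree, we remove all quadratic monomials, and all higher ones whose divisor $\sum_l\iota_l'\omega(q_{J_l})-\iota\omega(q_J)$ has modulus at least $\lambda/4$. Then $K=\tilde K+O(\tilde K^2)$. This polynomial map, its inverse and the equations for $\tilde K$ all have bounded coefficients.

Let $a_\pm$ count the short terms that enter the divisor of a surviving monomial with the sign $\pm$. The long terms add up to at most $\lambda/8$. If $a_+>a_-=0$, the divisor is at least $7\lambda/8$. If $a_+>a_-=1$, it is at least $\lambda/2-2\lambda/8$, by \eqref{conc} and the subadditivity of $\omega$. The same holds with the signs exchanged. Hence every surviving monomial has degree at least three, and
\begin{equation}\label{survive}
a_+,a_-\ge2\qquad\text{or}\qquad a_+=a_-\le1 .
\end{equation}

Next, $\tilde K_J\equiv0$ if $J$ is pure and $2\le|J|\le N_0$. Indeed, by induction the only possible forcing is the product of the single waves of $J$, which violates \eqref{survive}. So $\tilde K_J^\iota$ has frequency $\iota\omega(q_J)$. As a polynomial in bound harmonics it also has the different frequency $\nu_J$, so it vanishes.

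\emph{Trees.} By Duhamel's formula, $K_I^\iota$ is a finite sum of products of $r\ge1$ trees. Each vertex is a time integral of a surviving monomial, and each leaf carries an initial value $\tilde K_J(0)$. A product with $v$ vertices is $O(T^v)$ and has at least $2v+r$ leaves. This gives the first bound in \eqref{g1}, and the second follows from \eqref{ode}. It also gives \eqref{g2} for $N=0$.

If some leaf has $|J|>N_0$, there are at most $m-N_0$ leaves, so $2v\le m-N_0-1$. This implies \eqref{g2}; for $N=-1$ we use that $m$ is odd. We may therefore assume that every leaf is a single wave or a mixed set.

Give the node $\tilde K_J^\iota$ the weight $(\kappa_+,\kappa_-)=(1,1)$ if $J$ is long. If $J$ is short, give it the weight $(1,0)$ for $\iota=+$ and $(0,1)$ for $\iota=-$. Let $m_\pm(J)$ count the waves of each sign in $J$. We claim that a tree rooted at this node satisfies
\begin{equation}\label{count}
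v\le m_\pm(J)-\kappa_\pm\qquad\text{for both signs.}
\end{equation}
This holds for leaves. For the induction it suffices that the weights of the children of a vertex add up to at least $(\kappa_++1,\kappa_-+1)$. By \eqref{survive}, the cases are as follows.
\begin{itemize}
\item[-] A short parent of sign $\iota$ has at least two short children of sign $\iota$ and one of sign $-\iota$, or else one short child of sign $\iota$ and at least two long children.
\item[-] A long parent has at least two short children of each sign, or one of each sign and a long child, or at least three long children.
\end{itemize}
Each case gives the required sum, which proves \eqref{count}.

Adding \eqref{count} over the trees of a product gives $v\le\min m_\pm(I)=(m-|N|)/2$. This settles $N\ne-1$. In $K_I^+$, a product is either one tree whose root has sign $+$, or at least two trees. Its root weights thus satisfy $\sum\kappa_+\ge1$ or $\sum\kappa_-\ge2$. For $N=-1$, either one gives $v\le(m-3)/2$.
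\end{proof}

Kernel bounds become moment bounds through Wick's theorem. If $|c|\le1$, then
\begin{equation}\label{wick}
\E\Big|L^{d/2}\sum_{q_1+\dots+q_m=k}c\,\prod_jb_{q_j}^{\iota_j}\Big|^2\lesssim1 .
\end{equation}
Indeed, a pairing of the $2m$ amplitudes leaves $m$ lattice vectors subject to one linear constraint. Since $k\ne0$, there are $O(L^{d(m-1)})$ terms, each of size $O(L^{d-dm})$.

\subsection*{The continuum limit}

Let $q$ range over a bounded subset of $\Z^l/L$. Let $c(q)$ be bounded, compactly supported and continuous almost everywhere. Let $E(q)$ be continuous, and $C^1$ with $\nabla E\ne0$ outside a closed null set. Then
\begin{equation}\label{cont}
L^{-l}\sum_qc(q)F_T(\sigma-E(q))\longrightarrow\int c(q)\,\delta(\sigma-E(q))\,dq\qquad\text{in }L^1(d\sigma).
\end{equation}
To see this, note that $\|F_T(\cdot-E)-F_T(\cdot-E')\|_{L^1}\lesssim\min(1,T|E-E'|)$ and that $T/L\to0$. By dominated convergence the sum may be replaced by an integral. The image of $c\,dq$ under $E$ has an $L^1$ density, and $F_T$ is an approximate identity.

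For cross terms we use
\begin{equation}\label{cross}
\int|\cF_\chi e^{-iEt}|\,|\cF_\chi e^{-iE't}|\,d\sigma\lesssim\langle T(E-E')\rangle^{-1},\qquad
L^{-l}\sum_q\langle T(E-E')(q)\rangle^{-1}\to0 .
\end{equation}
The limit holds whenever $E-E'$ is continuous and vanishes only on a null set.

Write $B^\pm(k_1,\dots,k_N)$ for the bound coefficients of the waves $(k_j,+)$. The coefficient $B^+$ of the waves $(-k_j,-)$ is the conjugate of $B^-(k_1,\dots,k_N)$. For $N\ge2$ we define
\begin{align}
S_{\pm N}(\pm k,\pm\sigma)&=\frac1{4^NN!}\int|B^\pm|^2\prod_{j=1}^Nn(k_j)\;\delta\Big(\sigma-\sum_j\omega(k_j)\Big)\,dk_1\cdots dk_{N-1},\label{SN}\\
S_0(k,\sigma)&=\frac1{16}\int|B^0|^2\,n(p)\,n(p-k)\,\delta(\sigma-\omega_p+\omega_{p-k})\,dp .\label{S0}
\end{align}
In \eqref{SN}, $k_N=k-k_1-\dots-k_{N-1}$. In \eqref{S0}, $B^0=\eta_2+\omega_k\varphi_2$ is given by \eqref{second} below, applied to the waves $(p,+)$ and $(k-p,-)$.

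The group velocity $\nabla\omega(q)=q/(2|q|^{3/2})$ is an injective function of $q$. So the frequency in \eqref{SN} has one critical point, the space resonance $k_j=k/N$, where it equals $\sigma_N=\sqrt{N|k|}$. The frequency in \eqref{S0} has none. Consequently $S_0$ is smooth in $\sigma$: at any $k\neq0$, the straight branch of \cite{Shavit} is a smooth ridge.

\subsection*{Space resonance signatures in the spectrum}

The strength of a space resonance is set by $B^\pm$ on parallel waves, where it has a closed form. The elevation kernel below is the one produced by the transformation of Creamer et al.\ \cite{Creamer}. We check directly that it is exact at every order.

\begin{lemma}\label{kernel}
Let $k_1,\dots,k_N$ point in the same direction, with $k=\sum k_j$ and $\nu=\sum\omega(k_j)$. Then $B^\pm=|k|^{N-1}(1\pm\nu/\omega_k)$.
\end{lemma}

\begin{proof}
Take $k_j>0$ along the $x$ axis and work with formal series in the amplitudes $b_j$. Put
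\[
H(y,t)=\sum_jb_je^{i(k_jy-\nu_jt)},\qquad f(y,t)=-i\sum_j\nu_j^{-1}b_je^{i(k_jy-\nu_jt)},
\]
so that $f_t=-H$ and $H_t=-if_y$. Define the potential $\phi=f(x-iz,t)$ and the surface $\eta=H(x-i\eta,t)$. Then $\phi$ is harmonic, decays with depth, and satisfies $\phi_x^2+\phi_z^2=0$. Bernoulli's law therefore reduces to $f_t+H=0$, which holds. Moreover
\[
\eta_t=\frac{H_t}{1+iH_y}=\frac{-if_y}{1+iH_y}=\phi_z-\eta_x\phi_x=-i\psi_x ,
\]
which contains the kinematic condition. Lagrange's inversion formula gives $\eta=\sum_N(-i\partial_x)^{N-1}H^N/N!$. The coefficient of $b_1\cdots b_N$ is thus $k^{N-1}$ in $\eta$ and $-i\nu k^{N-2}$ in $\psi$.
\end{proof}

The possible line shapes are
\begin{equation}\label{shapes}
Y_N(s)=\begin{cases}
(-s)_+^{(N-3)/2}\big/\,\Gamma\big(\frac{N-1}2\big),&d=1,\\[3pt]
(-1)^{N/2}s^{N-2}\log|s|\big/\big(\pi(N-2)!\big),&d=2,\ N\text{ even},\\[3pt]
(-1)^{(N-1)/2}|s|^{N-2}\big/\big(2(N-2)!\big),&d=2,\ N\text{ odd}.
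\end{cases}
\end{equation}

\begin{proposition}\label{shape}
Let $N=2$, or let $N\ge3$ and suppose that $\operatorname{supp}n$ lies in an open half-space $\{q\cdot e>0\}$. Then there are smooth functions $c^\pm,\tilde c^\pm$ with
\[
S_{\pm N}(\pm k,\pm\sigma)=c^\pm(\sigma)\,Y_N(\sigma-\sigma_N)+\tilde c^\pm(\sigma).
\]
With $C_1=8\pi$ and $C_2=4\sqrt2\,\pi$, the coefficient of the singularity is
\begin{equation}\label{AN}
c^\pm(\sigma_N)=\frac{A_N^\pm}{N^{d/2}}\Big(C_d\,|k/N|^{3/2}\Big)^{d(N-1)/2},\qquad
A_N^\pm=\frac{(\sqrt N\pm1)^2|k|^{2N-2}\,n(k/N)^N}{4^NN!}.
\end{equation}
\end{proposition}

\begin{proof}
No partial sum of the $k_j$ vanishes, so the amplitude in \eqref{SN} is smooth and compactly supported. By Lemma~\ref{kernel} it equals $A_N^\pm$ at the critical point.

Let $x_j$ and $y_j$ be the components of $k_j-k/N$ along and across $k$; for $d=1$ there is no $y_j$. Then
\[
\sum_j\omega(k_j)=\sigma_N+|k/N|^{-3/2}\big(-\tfrac18|x|^2+\tfrac14|y|^2\big)+\text{cubic terms}.
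\]
On the subspace $\sum x_j=\sum y_j=0$, the measure $dk_1\cdots dk_{N-1}$ is $N^{-d/2}$ times Euclidean measure.

For $t\ne0$, the transform $\hat Y_N(t)=\int Y_Ne^{-its}ds$ equals $(-it)^{-(N-1)/2}$ if $d=1$ and $|t|^{1-N}$ if $d=2$. The stationary phase expansion \cite[Sec.~7.7]{Hormander} therefore reads
\[
\int S_{\pm N}(\pm k,\pm\sigma)e^{-it(\sigma-\sigma_N)}d\sigma\sim\hat Y_N(t)\sum_{l\ge0}c_l\,(it)^{-l},\qquad|t|\to\infty,
\]
with $c_0$ given by \eqref{AN}. The transform of $s^lY_N$ is a nonzero multiple of $(it)^{-l}\hat Y_N$. By Borel's lemma some $c^\pm\in C_c^\infty$ reproduces the whole series. The difference has a rapidly decaying transform, so it is smooth.
\end{proof}

\subsection*{Frequency shift and negative frequencies from trivial quartets}

We now compute the effect of a wave and its conjugate on a second wave. Put $\psi=-i\varphi$. By \eqref{ww} and \eqref{G12}, a term proportional to $e^{i(q\cdot x-st)}$ obeys, through cubic order,
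\begin{equation}\label{cubic}
\begin{split}
s\eta_q-|q|\varphi_q&=\sum\sg(q,q_2)\eta_{q_1}\varphi_{q_2}-\tfrac12\sum|q||q_3|\big(|q|+|q_3|-2|q_2+q_3|\big)\eta_{q_1}\eta_{q_2}\varphi_{q_3},\\
s\varphi_q-\eta_q&=\tfrac12\sum(q_1\cdot q_2+|q_1||q_2|)\varphi_{q_1}\varphi_{q_2}+\sum|q_1||q_2|\big(|q_2|-|q_2+q_3|\big)\varphi_{q_1}\varphi_{q_2}\eta_{q_3}.
\end{split}
\end{equation}
Take two waves with wavenumbers $k,p$ and signed frequencies $\nu,\rho$, so that $(\eta,\varphi)=(1,1/\nu)$ and $(1,1/\rho)$. Set
\[
q=k+p,\quad s=\nu+\rho,\quad\Delta=s^2-|q|,\quad\gamma=\frac{\sg(k,p)}{\nu\rho},\quad\Xi=|k||p|-\frac{(k\cdot p)^2}{|k||p|}.
\]
Solving \eqref{cubic} at second order gives the classical bound wave \cite{Hasselmann}
\begin{equation}\label{second}
\eta_2=|k|+|p|-\gamma+2\gamma s^2/\Delta,\qquad\varphi_2=s\,(1+2\gamma/\Delta).
\end{equation}

Now add the wave with wavenumber $-p$ and frequency $-\rho$. The pair $p,-p$ forces nothing, since its output wavenumber is zero. Let $\sum_\pm$ denote the sum over $(p,\rho)$ and $(-p,-\rho)$. At wavenumber $k$ and frequency $\nu$, the right sides $f_1,f_2$ of \eqref{cubic} are given by
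\begin{align*}
f_1/\nu&=\sum_\pm\Big\{(\gamma+2\nu\rho)\eta_2+\frac{\sg(k,q)}\nu\varphi_2+|k|(|q|-|k|)-\nu\rho(|k|+|p|-|q|)\Big\},\\
f_2&=\sum_\pm\Big\{\frac{\sg(p,q)}\rho\varphi_2+|p|(|q|-|p|)+\nu\rho(|q|-|k|)\Big\}.
\end{align*}
We insert \eqref{second} and the identities
\begin{gather*}
|k|+|p|-|q|=\Delta-2\nu\rho,\qquad\gamma(\gamma+2\nu\rho)=-\Xi,\\
\sg(k,q)/\nu=\rho\gamma+\nu(\Delta-2\nu\rho),\qquad\sg(p,q)/\rho=\nu\gamma+\rho(\Delta-2\nu\rho).
\end{gather*}
The terms that are odd in $(p,\rho)$ cancel, and we are left with
\begin{align}
\tau&:=\tfrac12(f_1+\nu f_2)=\nu\Big[\frac{4\,k\cdot p}{\nu\rho}(|k|+|p|)-4|k||p|+\Xi+2\sum_\pm\frac{\gamma^2s^2}\Delta\Big],\label{tau}\\
\beta&:=\tfrac12(f_1/\nu-f_2)=\frac{2\nu}\rho\,k\cdot p+\Xi\Big[1-2\sum_\pm\frac{\rho s}\Delta\Big].\label{beta}
\end{align}
Write $\tau(k,p)$ and $\beta(k,p)$ for their values at $\nu=\omega_k$, $\rho=\omega_p$. Both are bounded for $p\in\operatorname{supp}n$, because $\Delta$ vanishes only when $q=s=0$, and nearby $|s|\lesssim|q|\lesssim|\Delta|$.

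The variable $u=\eta+\omega_k\varphi$ satisfies $(i\partial_t-\omega_k)u=(f_1+\omega_kf_2)e^{-i\nu t}$. The response is therefore
\begin{equation}\label{response}
-2it\,\tau(k,p)\,e^{-i\omega_kt}\quad\text{if }\nu=\omega_k,\qquad\qquad
\beta(-k,p)\,e^{i\omega_kt}\quad\text{if }\nu=-\omega_k .
\end{equation}
Averaging over the sea leads to
\begin{equation}\label{mu}
\Omega(k)=\frac14\int\tau(k,p)n(p)\,dp,\qquad\mu(k)=\frac18\int\beta(k,p)n(p)\,dp .
\end{equation}
For $d=1$ we find $\Omega(k)=k\int\operatorname{sign}(p)\,\omega_p\min(|k|,|p|)\,n(p)\,dp$, the shift of \cite{LHP}. In that case $\Xi=0$, so
\begin{equation}\label{mu1}
\mu(k)=\tfrac12\,\omega_k\,k\,\mathcal P,\qquad\mathcal P=\int\frac{p\,n(p)}{2\omega_p}\,dp ,
\end{equation}
where $\eps^2\mathcal P$ is the momentum density of the sea to leading order.

\section{The water wave problem}\label{sec:ww}

We now show that the expansion describes a true solution. As in \cite{CollotGermain,DIP}, we estimate the difference from a long truncated series. Since \eqref{ww} loses derivatives, we work in a strip of analyticity that shrinks with time, as in \cite{DuchonRobert,ABZ}. Used directly, this device reaches times of order $\eps^{-1}$. To reach almost $\eps^{-2}$ we follow the orbital motion of the surface, which removes the transport of size $\eps$. The remaining terms of size $\eps$ lose only half a derivative, and a normal form handles them.

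Until the end of the proof of Proposition~\ref{approx} we take $T=\eps^{-2+\theta}$, and $\lesssim$ may hide powers of $\log L$.

\subsection*{The equations in a moving frame}

Let $\Box_j$, $j\in\Z^d$, be a smooth partition of Fourier space into unit cubes. For $r=2,\infty$ and $s\ge0$, set
\[
\|f\|_{r,s}=\sum_j\langle j\rangle^s\sup_{0\le t\le T}e^{(2-t/T)|j|}\|\Box_jf(t)\|_{L^r}.
\]
The inequalities of H\"older and Bernstein give, uniformly in $L$,
\[
\|fg\|_{r,s}\lesssim\|f\|_{\infty,s}\|g\|_{r,s},\qquad\|\nabla f\|_{r,s}\lesssim\|f\|_{r,s+1},\qquad\|f\|_{\infty,s}\lesssim\|f\|_{2,s}\lesssim L^{d/2}\|f\|_{\infty,s}.
\]

Let $x=\Phi(y,t)=y+X(y,t)$ with $X$ given, and regard $\eta,\psi$ as functions of $y$. Let $V,W$ be the horizontal and vertical velocities at the surface, and put $\tilde V=V-X_t$. Then \eqref{ww} becomes
\begin{equation}\label{moving}
\eta_t=W-\tilde V\cdot\nabla_x\eta,\qquad
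\psi_t=-\eta-\tfrac12(|V|^2+W^2)+V\cdot X_t+W(W-\tilde V\cdot\nabla_x\eta).
\end{equation}

\begin{lemma}\label{DN}
Let $Z=(X,\eta)$ satisfy $\|\nabla Z\|_{\infty,s}\ll1/\log L$. Then $(V,W)=\sum_{l\ge0}\mathcal V_l(\nabla Z,\dots,\nabla Z,\nabla\psi)$, where $\mathcal V_l$ is $(l+1)$-linear with norm at most $(C_s\log L)^{l+1}$ in $\|\cdot\|_{\infty,s}$. The same bound holds when the output and any one input are measured in $\|\cdot\|_{2,s}$.
\end{lemma}

\begin{proof}
Pull the potential back to $z<0$ by $(y,z)\mapsto(y+X,z+\eta)$. The Jacobian matrix $J$ does not depend on $z$. We obtain $\operatorname{div}((1+Q)\nabla\phi)=0$, where $Q=(\det J)J^{-1}J^{-\top}-1$ is a power series in $\nabla Z$ without constant term. Hence
\[
\nabla\phi=\nabla e^{z|D|}\psi+\mathcal K(Q\nabla\phi).
\]
Here $\mathcal KH=\nabla\phi'$, where $\Delta\phi'=-\operatorname{div}H$, $\phi'|_{z=0}=0$, and $\nabla\phi'+H$ has no net vertical flux.

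The Green function is $(e^{-|\xi||z-z'|}-e^{-|\xi||z+z'|})/(2|\xi|)$. So $\mathcal KH$ is minus the vertical part of $H$, plus integrals in $z'$ of multipliers $\pm h(\xi)|\xi|e^{-|\xi||z\mp z'|}$, with $h$ smooth and homogeneous of degree zero. On a unit cube with $|\xi|\sim\lambda\gtrsim1$, or a dyadic shell with $|\xi|\sim\lambda\lesssim1$, such a multiplier has norm at most $C\lambda e^{-c\lambda|z\mp z'|}$ on $L^r$. Its integral in $z'$ is bounded, and there are $O(\log L)$ shells.

Include a supremum over $z$ next to the supremum over $t$ in the norms. Then $\mathcal K$ and the map $\nabla\psi\mapsto\nabla e^{z|D|}\psi$ have norm $O(\log L)$. We sum the Neumann series and evaluate $J^{-\top}\nabla\phi$ at $z=0$.
\end{proof}

\subsection*{Approximate evolution}

\begin{proposition}\label{approx}
Let $d\in\{1,2\}$ and $M\ge10$, and assume \eqref{regime}. There are an integer $m_*$ and an event $\mathcal E$, invariant under $g\mapsto e^{i\alpha}g$, whose complement has probability $O(\eps^A)$ for every $A$, such that the following holds for small $\eps$. On $\mathcal E$, the system \eqref{ww} with data \eqref{data} has a solution on $[0,\eps^{-2+\theta}]$ that is analytic in $x$ and satisfies
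\[
\sup_t\|u-u^a\|_{L^2}\le\eps^M,\qquad u^a=\sum_{m\le m_*}\eps^mu_m .
\]
\end{proposition}

\begin{proof}
Put $\eps_1=\eps^{1-\theta/4}$, so that $\eps_1T^{1/2}=\eps^{\theta/4}$. Let $\eta^a,\psi^a$ correspond to $u^a$, and choose $X=\nabla|D|^{-1}\eta^a$.

\emph{Step 1: random bounds.} Consider a matrix of dimension at most $\eps^{-C}$ with entries
\[
R(\xi,\xi')=\sum_{q_1+\dots+q_m=\xi-\xi'}c\,\prod_jb_{q_j}^{\iota_j},\qquad|c|\le1,
\]
where $c$ may depend on $\xi'$ and on the waves. A term of $\operatorname{tr}(RR^*)^r$ is determined by one index and $2rm$ waves. Since $\sum\E|b_q^\iota|^2$ is bounded, Wick's theorem gives $\E\operatorname{tr}(RR^*)^r\le C_r\eps^{-C}$. Taking $r$ large, we get $\|R\|\le\eps^{-\theta/8}$ except with probability $O(\eps^A)$. The same holds for scalar sums $\sum c\prod b$.

We apply this to each order and each charge separately, on a grid in $(x,t)$ whose mesh is a high power of $\eps$. We also require $|g_q|\le1/\eps$ on $\operatorname{supp}n$, which controls the variation between grid points. These conditions, with those of Step 4, define an invariant event $\mathcal E$. The function $u^a$ has bounded Fourier support. So by \eqref{g1}, on $\mathcal E$ and in every norm $\|\cdot\|_{\infty,s}$,
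\begin{equation}\label{sizes}
\begin{gathered}
\eta^a,\ \nabla\psi^a,\ X\ \text{ and their time derivatives are }O(\eps_1),\\
X_t-\nabla\psi^a=O(\eps_1^2),\qquad|D|(\psi^a_t+\eta^a)=O(\eps_1^2).
\end{gathered}
\end{equation}
By Taylor's series, composition with $\Phi$ changes the quantities in the first line by $O(\eps_1^2)$.

\emph{Step 2: the residual.} Insert $(\eta^a,\psi^a)\circ\Phi$ into \eqref{moving}, and replace $\eps$ in $u^a$ and $X$ by a complex number of modulus at most $T^{-1/2}$. The quantities in the first line of \eqref{sizes} are then $O(\eps^{-\theta/8}T^{-1/2})$. By Lemma~\ref{DN}, the residual is holomorphic on this disc and is $O(\eps^{-C})$, with $C$ independent of $m_*$. By \eqref{ode} it vanishes to order $m_*+1$ at the origin, modulo constants in the second equation. Schwarz's lemma bounds its $\|\cdot\|_{2,1}$ norm at the true value of $\eps$ by $O(\eps^{-C}(\eps T^{1/2})^{m_*+1})$. For large $m_*$ this is smaller than any prescribed power of $\eps$.

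\emph{Step 3: linearization.} From now on $V,W,G$ are those of the approximate solution. We look for
\[
\eta=\eta^a\circ\Phi+\zeta,\qquad\psi=\psi^a\circ\Phi+w+W\zeta,\qquad U=(\zeta,w),\quad U(0)=0,
\]
with $w$ taken modulo constants. The derivative of $G(\eta)\psi$ with respect to $\eta$ is $\zeta\mapsto-G(W\zeta)-\operatorname{div}_x(V\zeta)$ \cite{Lannes}. As in that paper, it leads to
\begin{equation}\label{lin}
\begin{split}
\zeta_t&=Gw-(\operatorname{div}_xV)\zeta-\tilde V\cdot\nabla_x\zeta+\mathcal R_1,\\
w_t&=-(1+W_t+\tilde V\cdot\nabla_xW)\zeta-\tilde V\cdot\nabla_xw+\mathcal R_2 .
\end{split}
\end{equation}
Here $\mathcal R$ collects the residual and the terms that are at least quadratic in $U$. We use the norms
\[
\tn U_s=\|\zeta\|_{2,s}+\|\Lambda(D)w\|_{2,s},\qquad\Lambda(\xi)=\min(|\xi|^{1/2},T).
\]
By Lemma~\ref{DN} and $\Lambda\le T$, the nonlinear part of $\mathcal R$ is $O(T\tn U_1^2)$ in $\tn\cdot_0$, with the corresponding Lipschitz bound.

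Write \eqref{lin} as $U_t=(\mathcal A_0+\mathcal A_1+\mathcal A_2)U+\mathcal R$, where
\[
\mathcal A_0=\begin{pmatrix}0&|D|\\-1&0\end{pmatrix},\qquad
\mathcal A_1=\begin{pmatrix}|D|^2\psi^a&G_1(\eta^a)+[X\cdot\nabla,|D|]\\ |D|\eta^a&0\end{pmatrix}.
\]
The first column of $\mathcal A_1$ acts by multiplication. The upper right entry is the part of $G$ that is linear in $(X,\eta^a)$, so Lemma~\ref{DN} bounds its action on $w$ by $\eps_1\|\nabla w\|_{2,s}$. By \eqref{sizes} and Lemma~\ref{DN}, $\tilde V$ and all other coefficients of $\mathcal A_2$ are $O(\eps_1^2)$. The lower left entry of $\mathcal A_2$ is a multiplication, and the others lose one derivative.

Let $\Pi$ be the projection onto $|\xi|\le T$. Using $\Lambda\ge T^{1/2}$ for $|\xi|\ge T$, we obtain entry by entry
\begin{equation}\label{Abounds}
\tn{\mathcal A_2U}_0\lesssim\eps_1^2\tn U_1,\qquad
\tn{\mathcal A_1(1-\Pi)U}_0\lesssim\eps_1T^{-1/2}\tn U_1,\qquad
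\tn{\mathcal A_1U}_0\lesssim\eps_1\tn U_{1/2}.
\end{equation}
The last bound holds for $U$ with Fourier support in $|\xi|\le T^2$.

\emph{Step 4: normal form.} The variables $\frac12(\zeta\pm i|D|^{1/2}w)$ diagonalize $\mathcal A_0$. Consider a Fourier component of $\frac12(u^a)^\pm$ with wavenumber $p$ and frequency $\nu=\pm\omega_p$. Through $\mathcal A_1$ it maps the mode $(\xi',\nu')$ to the mode $(\xi,\nu'')$, where $\xi=\xi'+p$, $\nu'^2=|\xi'|$ and $\nu''^2=|\xi|$. The matrix element is
\[
a=-\frac i2\Big[|p|(\nu+\nu'-\nu'')+\frac1{\nu'}\Big(\sg(\xi,\xi')+\frac p{|p|}\cdot\big(|\xi|\xi'-|\xi'|\xi\big)\Big)\Big].
\]
The second term is absent if $\xi'=0$. The vector $|\xi|\xi'-|\xi'|\xi$ obeys the same bound \eqref{null} as $\sg$, so this term is at most $4|\xi'|^{1/2}\min(|\xi|,|p|)$. Since $p$ is bounded, \eqref{conc} gives
\[
|a|\lesssim\langle\xi'\rangle^{1/2}|\nu+\nu'-\nu''| .
\]

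Let $P$ be the operator with elements $ia/(\nu+\nu'-\nu'')$ for $|\xi'|\le T$, where $0/0=0$. Then
\[
P_t+P\mathcal A_0-\mathcal A_0P=\mathcal A_1\Pi+P',
\]
where $P'$ is $P$ with $u^a$ replaced by $(\partial_t+i|D|^{1/2})u^a$. By Step 1 and \eqref{g1}, the matrices $P\langle D\rangle^{-1/2}$ and $P'\langle D\rangle^{-1/2}$ have norms $O(\eps_1)$ and $O(\eps_1^2)$ on $\mathcal E$. They shift wavenumbers by a bounded amount. Hence
\begin{equation}\label{Pbounds}
\tn{PU}_s\lesssim\eps_1\tn{\Pi U}_{s+1/2}\lesssim\eps^{\theta/4}\tn U_s,\qquad\tn{P'U}_0\lesssim\eps_1^2\tn U_1 .
\end{equation}
The substitution $U=(1+P)\tilde U$ gives
\begin{equation}\label{final}
(\partial_t-\mathcal A_0)\tilde U=(1+P)^{-1}\Big\{\big[\mathcal A_1(1-\Pi)+\mathcal A_1P+\mathcal A_2(1+P)-P'\big]\tilde U+\mathcal R\Big\}.
\end{equation}
By \eqref{Abounds} and \eqref{Pbounds}, the operator in square brackets maps $\tn\cdot_1$ to $\tn\cdot_0$ with norm $\lesssim\eps_1T^{-1/2}+\eps_1^2\lesssim\eps^{\theta/4}/T$.

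\emph{Step 5: contraction.} On the cube $j$, the propagator $e^{t\mathcal A_0}$ acts on $(\zeta,\Lambda w)\in L^2$ with norm $O(1+t\langle j\rangle/T)$. Also
\[
\int_0^T\langle j\rangle e^{-t|j|/T}\big(1+t\langle j\rangle/T\big)\,dt\lesssim T .
\]
So Duhamel's operator maps $\tn\cdot_0$ to $\tn\cdot_1$ with norm $O(T)$. Let $M'=M+1/\theta$. For large $m_*$, the integral form of \eqref{final} maps the ball $\tn{\tilde U}_1\le\eps^{M'}$ to itself, with Lipschitz constant $\lesssim\eps^{\theta/4}+T^2\eps^{M'}$. All operators preserve real functions, so the fixed point is a real solution of \eqref{moving}. Returning to the variable $x$, we get $\|u-u^a\|_{L^2}\lesssim L^{1/2}\eps^{M'}$, which proves the claim.
\end{proof}

\subsection*{The spatiotemporal spectrum of water waves}

We can now combine the two parts of the analysis. Take $\mathcal E$ from Proposition~\ref{approx} with $M=N_0+10$. For $c>0$ let $\Sigma_c=\{\sigma:|\sigma-\omega_k|\ge c\}$. Put $h_T=T^{1/2}$ if $d=1$, and $h_T=\log T$ if $d=2$.

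\begin{theorem}\label{main}
Let $d\in\{1,2\}$, $0\le n\in C_c^\infty(\R^d\setminus\{0\})$, $N_0\ge1$, $k\ne0$ and $c>0$. As $\eps\to0$ in the regime \eqref{regime}, the solution of \eqref{ww} with data \eqref{data} has the following spectrum.
\begin{enumerate}
\item[(i)] \emph{Main branch.}
\[
\big\|\eps^{-2}S_T^{(1)}(k,\cdot)-n(k)F_T(\cdot-\omega_k-\eps^2\Omega(k))\big\|_{L^1(\R)}=o(\eps^2T).
\]
\item[(ii)] \emph{Bound harmonics.} For $N=0$ and for $2\le|N|\le N_0+1$,
\[
\eps^{-2m_N}S_T^{(N)}(k,\cdot)\to S_N(k,\cdot)\quad\text{in }L^1(\Sigma_c).
\]
\item[(iii)] \emph{Negative-frequency line.} There is an integrable function $S_{-1}(k,\cdot)\ge0$ such that
\[
\eps^{-6}S_T^{(-1)}(k,\cdot)-\mu(-k)^2n(-k)F_T(\cdot+\omega_k)\to S_{-1}(k,\cdot)\quad\text{in }L^1(\Sigma_c).
\]
\item[(iv)] \emph{Total spectrum.} We have $\eps^{-4}S_T(k,\cdot)\to S_{-2}+S_0+S_2$ in $L^1(\Sigma_c)$. Uniformly for $\big||\sigma|-\omega_k\big|\ge c$,
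\begin{equation}\label{pointwise}
\eps^{-4}S_T(k,\sigma)=F_T*(S_{-2}+S_0+S_2)(k,\sigma)+O(\eps^{\theta/2}h_T).
\end{equation}
In particular, for fixed $s\in\R$,
\begin{equation}\label{peak}
\frac{S_T\big(\pm k,\pm(\sigma_2+s/T)\big)}{\eps^4h_T}\to\frac{(\sqrt2\pm1)^2|k|^2n(k/2)^2}{32}\times
\begin{cases}2^{1/4}|k|^{3/4}\displaystyle\int_0^\infty\frac{F(s+y)}{\sqrt y}\,dy,&d=1,\\[8pt]|k|^{3/2},&d=2.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{approx} we may replace $u$ by $u^a$. We may then drop $\mathbf 1_{\mathcal E}$, since the fourth moments of $\hat u^a$ are polynomially bounded. By Plancherel's identity, \eqref{wick} and \eqref{g2}, the term of order $m$ and charge $N$ satisfies
\[
\E\int|\cF_\chi(\eps^m\hat u_m^{(N)})|^2d\sigma\lesssim\eps^{2m_N}(\eps^2T)^{m-m_N}.
\]
Since $m-m_N$ is even, keeping only $m=m_N$ changes $\eps^{-2m_N}S_T^{(N)}$ by $O(\eps^2T)$ in $L^1$. Terms proportional to $e^{-i\omega_kt}$ are $O(T^{-A})$ on $\Sigma_c$ for every $A$, and are negligible there.

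\emph{(ii)} Up to such a term, the leading kernel is the bound wave $Be^{-i\nu_It}$. No two of its amplitudes can be paired with each other; for $N=0$ this uses $k\neq0$. For a symmetric kernel without such pairings, Wick's theorem gives
\begin{equation}\label{iso}
\E\Big|\frac1{m!}\sum K\prod_jb_{q_j}^{\iota_j}\Big|^2=\frac1{m!}\sum|K|^2\prod_j\frac{n(\iota_jq_j)}{4L^d}.
\end{equation}
Now \eqref{cont} yields \eqref{SN} and \eqref{S0}.

\emph{(iii)} The cubic term of charge $\pm1$ is the orthogonal sum of its Wick-ordered part, to which \eqref{iso} applies, and the contraction
\begin{equation}\label{contraction}
L^{d/2}b_k^\pm\sum_p\frac{n(p)}{4L^d}\,K^+\big(t;(k,\pm),(p,+),(-p,-)\big).
\end{equation}
For charge $-1$ the trees of Lemma~\ref{growth} have no vertices. So $K^+$ is a sum of exponentials with bounded coefficients and with frequencies
\[
\omega_k,\qquad\nu_1+\nu_2+\nu_3,\qquad\nu_j\pm\omega(k-q_j)\quad(j=1,2,3).
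\]
Since $\nabla\omega$ is injective, all but the first have nonzero gradient almost everywhere. Together with \eqref{conc}, this shows that the frequencies are distinct outside a closed null set. There the coefficients are continuous, because $K^+$ is. By \eqref{cont} and \eqref{cross}, the spectrum of the Wick-ordered part converges in $L^1(\Sigma_c)$ to an integrable density, which we call $S_{-1}$.

In \eqref{contraction}, the points $p=\pm k$ contribute $O(L^{-d})$. For the other $p$, the coefficient of $e^{i\omega_kt}$ is $\beta(-k,p)$, by \eqref{response}. Apart from $\omega_k$, the remaining frequencies have the form $E(p)=\pm\omega_p\pm\omega(k\pm p)$. Their sum over $p$ tends to zero in $L^2(d\sigma)$, by \eqref{cross} applied to $E(p)-E(p')$. What is left is $(\mu(-k)+o(1))\sqrt{n(-k)}\,\bar g_{-k}e^{i\omega_kt}$, which gives the line.

\emph{(i)} The orders $m\ge5$ contribute $O(\eps^5T^2)=o(\eps^3T)$ to the amplitude. At $m=3$, the only tree with a vertex has three single waves as leaves. Hence $|K^+|\lesssim1+T\langle T(\nu_I-\omega_k)\rangle^{-1}$, and the Wick-ordered part is $o(T)$ by \eqref{cross}. In \eqref{contraction} we have $K^+=-2it\,\tau(k,p)e^{-i\omega_kt}+O(1)$ for $p\ne\pm k$. Therefore, in mean square and uniformly for $t\le T$,
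\[
\hat u^{(1)}(k,t)=\eps\sqrt{n(k)}\,g_k\,e^{-i(\omega_k+\eps^2\Omega(k))t}+o(\eps^3T).
\]
Plancherel's identity gives (i).

\emph{(iv)} Integration by parts in time gives
\begin{equation}\label{ibp}
(\sigma-E)\cF_\chi f=i\cF_\chi\big[(\partial_t+iE)f\big]+iT^{-1}\cF_{\chi'}f .
\end{equation}
Take $E=\omega_k$ and use \eqref{g1} and \eqref{wick}. For $m\ge3$ this gives $\E\int_{\Sigma_c}|\cF_\chi\hat u_m|^2d\sigma\lesssim T^{m-2}$. Only $u_2$ therefore contributes to the $L^1$ limit, which follows as in (ii).

For \eqref{pointwise} we claim that
\begin{equation}\label{claim}
\E|\cF_\chi\hat u_m(k,\sigma)|^2\lesssim T^{m-2}h_T,\qquad m\ge3 .
\end{equation}
Apply \eqref{ibp} with $E=\omega_k$ to $K_I^+$, insert \eqref{ode}, and use $|\cF_\chi f|\lesssim T^{1/2}\sup|f|$. By \eqref{g1}, the term with $\chi'$ is $O(T^{(m-2)/2})$. So is the transform of any product with at least three blocks, or with a block of even size. For all of these, \eqref{wick} gives \eqref{claim}.

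There remain the products of two odd blocks $I_1,I_2$. Put $q=q_{I_1}$ and $E(q)=\iota_1'\omega(q)+\iota_2'\omega(k-q)$. By \eqref{g1}, the product is $O(T^{(m-2)/2})$, and applying $\partial_t+iE$ gains a factor $1/T$. By \eqref{ibp}, its transform is $O(T^{(m-1)/2}\langle T(\sigma-E(q))\rangle^{-1})$.

In any Wick pairing, $q_{I_1}$ and $q_{I_2}$ are nonzero linear forms in the $m$ free vectors, because the blocks are odd. They can be proportional only if $q_{I_1}=-q_{I_2}$, which $k\ne0$ excludes. Each value of $q$ thus occurs in $O(L^{d(m-2)})$ terms. Using $2|ab|\le|a|^2+|b|^2$, we bound the second moment by a constant times
\begin{equation}\label{level}
T^{m-2}\cdot TL^{-d}\sum_{|q|\lesssim1}\langle T(\sigma-E(q))\rangle^{-2}\lesssim T^{m-2}h_T .
\end{equation}
To check this inequality, note that $|\sigma-E|\ge c/2$ near $q=0$ and $q=k$. Elsewhere $E$ is smooth, with at most one critical point, which is nondegenerate. Since $L\ge T$, the sum is comparable to an integral. The density of the values of $E$ has at worst an inverse square root ($d=1$) or a logarithmic ($d=2$) singularity. This proves \eqref{claim}.

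For $m=2$ we use \eqref{iso}. The summand is smooth, so by the bound in \eqref{level} the sum is $O(h_T)$ and differs from the integral by $O(h_TT/L)$. Together with \eqref{claim} and $\eps T^{1/2}\le\eps^{\theta/2}$, this gives \eqref{pointwise}. Convolving $F_T$ with the singularity of Proposition~\ref{shape} gives \eqref{peak}.
\end{proof}

We add three comments on the statement.
\begin{itemize}
\item[-] The shift $\eps^2\Omega$ changes $F_T$ by an amount of order $\eps^2T$ in $L^1$. The error in (i) is smaller, so the shift is resolved.
\item[-] For Gaussian data, $N_0=1$, the theorem covers the total spectrum and all harmonics with $|N|\le2$.
\item[-] For $d=1$, by \eqref{mu1}, the line in (iii) has weight $\frac14\eps^6|k|^3\mathcal P^2n(-k)$. It is present for a unidirectional sea, as in the simulation of \cite{Shavit}, and absent at this order when $n$ is even. A weight depending only on $n(-k)$ cannot have this behavior.
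\end{itemize}

\section{Conclusion}

We have derived the leading term of every harmonic of the spatiotemporal spectrum from the full deep-water equations. Space resonances fix the positions of the bound branches, as proposed in \cite{Shavit}. Their signatures are the integrable singularities \eqref{shapes}, with the strengths \eqref{AN}, and they weaken as $N$ grows. Of the seven delta functions in the earlier formula, two remain, at $\sigma=\pm\omega_k$. The ratio $(\sqrt2-1)^4\approx0.029$ between the two second-harmonic peaks, and the dependence of the negative line on momentum, are predictions without free parameters. We have not compared them with data.

The results have limits. We assumed infinite depth and a smooth spectrum supported in an annulus. For $|N|\ge3$ we used prepared data, and the line shapes require waves travelling into a half-space. Apart from the frequency shift, we did not compute corrections within a harmonic, such as the relative $O(\eps^2)$ correction to the weight of the main line. Records of length $\eps^{-2}$ or more, on which the branches should shift and eventually broaden, remain open.

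\end{document}
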